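# Cones are not fully abstract for continuous probabilistic PCF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic coherence spaces are fully abstract for PCF with discrete sampling. Measurable and integrable cones extend this model to continuous distributions, and it has been open whether full abstraction extends too. We show that it does not, and we determine the types at which it holds. The stable models are fully abstract exactly at types of order at most 1, and the analytic model exactly at types of order at most 2. There is also a counterexample whose only primitive functions are addition and equality. It survives adding to the language every element of order at most 2 of the analytic model.

## 1. Introduction

Ehrhard and Walch [EW] axiomatize models of linear logic in which every morphism is the sum of its Taylor series. Their examples are all web-based, and they name integrable cones as the candidate for going further. The main application of Taylor expansion in probabilistic semantics is full abstraction: in the discrete case, programs with different Taylor coefficients can be separated by a context. We ask whether this remains true in cones.

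**Previous results.**

- Ehrhard, Pagani and Tasson proved that probabilistic coherence spaces are fully abstract for discrete probabilistic PCF [EPT1].
- They introduced PPCF, a PCF with real numbers and continuous sampling, and proved that measurable cones with stable functions are an adequate model of it [EPT2].
- Crubillé proved that this model is fully abstract for the discrete language [C1].
- Ehrhard and Geoffroy introduced integrable cones, with a stable and an analytic exponential [EG]. Integrable cones were recently shown to have a free exponential [F].

Crubillé [C2, §4] describes a continuous counterpart of the discrete full abstraction theorems as the "long-term hope" behind these models, and records it in 2026 as "still an open problem". Operational characterizations of contextual equivalence are known for related languages [WCGC, BCDG], but they do not address this question.

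**New results.** Put $\operatorname{ord}R=0$ and $\operatorname{ord}(A\to B)=\max(\operatorname{ord}A+1,\operatorname{ord}B)$. A model is *fully abstract at $A$* if closed terms of type $A$ are contextually equivalent exactly when their denotations are equal. The *stable models* are $\mathbf{Cstab}_m$ of [EPT2] and $\mathbf{SCones}$ of [EG]. The *analytic model* is $\mathbf{ACones}$ of [EG].

We allow every Borel function as a primitive. The failures below are therefore not caused by a shortage of primitives in contexts.

**Theorem A.**

1. Each stable model is fully abstract at $A$ if and only if $\operatorname{ord}A\le1$.
2. The analytic model is fully abstract at $A$ if and only if $\operatorname{ord}A\le2$.

**Theorem B.** There are contextually equivalent, recursion-free terms $M_4,N_4$ of order 4, whose only primitive functions are $+$ and $=$, with different denotations in all three models.

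Thus full abstraction fails for every set of primitives containing $+$ and $=$. Plotkin repaired the Scott model of PCF by adding a first-order parallel constant [P]. No such repair is possible for the analytic model.

**Theorem C.** Extend PPCF by a constant for every element of the unit ball of every type of order at most 2 in the analytic model. Then $[\![C[M_4]]\!]=[\![C[N_4]]\!]$ for every closed context $C$ of type $R$ in the extended language.

The central construction is in §5. Using a two-source extractor, we build a quadratic analytic functional that finds exact solutions of an equation $f(x)\oplus g(x')=b(x,x')$, given $f$ and $g$ as black boxes. For suitable random $f$ and $g$, every program does so with probability zero.

## 2. Preliminaries

### Measure theory

All measurable spaces are standard Borel. We write $\|\mu\|$ for the mass of a finite measure. Kernels are bounded, with $\|K\|=\sup_x\|K(x)\|$. We use three standard facts [K, DM].

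- **(M1)** For every probability kernel $K$ there is a Borel $\varphi$ such that $K(x)$ is the law of $\varphi(x,u)$, with $u$ uniform on $[0,1]$.
- **(M2)** For kernels $K,L$, the absolutely continuous part of $K(x)$ with respect to $L(x)$ has a jointly Borel density. In particular $\{x:K(x)\ll L(x)\}$ is Borel.
- **(M3)** A function $\beta(U,V)$ of two Borel subsets of $\mathbb R$ that is a finite positive measure in each variable extends uniquely to a Borel measure on $\mathbb R^2$.

### The language

PPCF [EPT2] is the call-by-name simply typed λ-calculus over a ground type $R$, with a fixpoint operator $Y$. At type $R$ it has:

- numerals for all reals;
- $f(M_1,\dots,M_n)$ for Borel $f$;
- a zero test $\mathsf{ifz}$;
- $\mathsf{sample}$, uniform on $[0,1]$;
- $\mathsf{let}\ x=M\ \mathsf{in}\ N$, which evaluates $M$ once and substitutes the result in $N$.

Equality returns $1$ or $0$, and $\Omega$ is a divergent term. The paper [EPT2] fixes an arbitrary countable set of primitives. Each term uses only finitely many, so its results apply here.

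A closed $M:R$ has a subprobability distribution of results, $\mathrm{Ev}(M)$. We write $M\simeq N$ if $\mathrm{Ev}(C[M])=\mathrm{Ev}(C[N])$ for all closed contexts $C$ of type $R$.

By (M1), using $\mathsf{ifz}$ and $\Omega$ for any missing mass, every subprobability kernel or measure $K$ is sampled by a term $\ulcorner K\urcorner$.

### The models

Each type $A$ denotes a normed cone $[\![A]\!]$, and closed terms denote elements of its unit ball $\mathcal B_A$. We use the following properties from [EPT2, EG].

**(C1)** The categories are cartesian closed, with the maximum norm on products. The cone $[\![R]\!]$ consists of the finite Borel measures on $\mathbb R$, and its measurable paths are the kernels.

The cone $[\![A\to B]\!]$ consists of certain bounded functions $\mathcal B_A\to[\![B]\!]$, with the supremum norm. They preserve measurable paths and are *ω-continuous*, meaning monotone and preserving suprema of bounded increasing sequences. Linear combinations, such suprema and, in integrable cones, integrals are computed pointwise. A bounded family $(f_t)$ is a measurable path if and only if $(t,s)\mapsto f_t(a_s)$ is one for every measurable path $(a_s)$ in $\mathcal B_A$.

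Call a multilinear map *regular* if it is bounded, ω-continuous in each variable, and preserves measurable paths. Call it *integrable* if it also commutes with integrals in each variable.

**(C2)** In the analytic model, $[\![A\to B]\!]$ consists of the bounded functions $f(a)=\sum_n f_n(a,\dots,a)$ with each $f_n$ symmetric, $n$-linear and integrable.

**(C3)** In the stable models, $[\![A\to B]\!]$ contains the diagonal of every regular multilinear map. Moreover, every stable function $[0,1]^n\to\mathbb R_{\ge0}$ is a power series with nonnegative coefficients [C1].

The interpretation is standard. A numeral $r$ denotes $\delta_r$, and $\mathsf{sample}$ denotes Lebesgue measure on $[0,1]$. A primitive $f$ acts by $(\mu_i)\mapsto f_*(\bigotimes_i\mu_i)$, and $Y$ by $f\mapsto\sup_n f^n(0)$. The zero test sends $(\mu,\nu,\nu')$ to $\mu\{0\}\,\nu+\mu(\mathbb R\setminus\{0\})\,\nu'$. Finally,
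$$[\![\mathsf{let}\ x=M\ \mathsf{in}\ N]\!]\rho=\int[\![N]\!](\rho,\delta_r)\,([\![M]\!]\rho)(dr).$$
Denotations of closed terms are called *definable*. They are closed under finite subconvex combinations.

**Lemma 1 (adequacy and context lemma).** In each model:

1. $[\![M]\!]=\mathrm{Ev}(M)$ for closed $M:R$. Hence, at every type, $[\![M]\!]=[\![N]\!]$ implies $M\simeq N$.
2. If $M,N$ are closed and $[\![M\vec Q]\!]=[\![N\vec Q]\!]$ for all complete lists $\vec Q$ of closed arguments, then $M\simeq N$.

*Proof.* Let $[\![\cdot]\!]$ and $[\![\cdot]\!]'$ be two of the interpretations, possibly equal. Relate elements of the first model to closed terms by induction on types: $f\prec M$ if $f\vec a\le[\![M\vec Q]\!]'$ for all complete argument lists with $a_i\prec Q_i$.

The set $\{f:f\prec M\}$ contains $0$, is closed under increasing suprema, and depends only on the measures $[\![M\vec Q]\!]'$.

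By induction on $T$, we have $[\![T]\!]\rho\prec T\sigma$ whenever $\rho\prec\sigma$ componentwise. Variables, constants and application are immediate. Abstraction uses β-invariance. The case of $Y$ uses closure under suprema and $[\![YQ]\!]'=[\![Q(YQ)]\!]'$. Primitives and $\mathsf{ifz}$ are monotone in their arguments. For $\mathsf{let}$, apply the induction hypothesis to the body with $\delta_r\prec r$, and integrate.

At type $R$ this gives $[\![M]\!]\le[\![M]\!]'$, and equality follows by symmetry. Part 1 now follows from the adequacy theorem of [EPT2], which is part 1 for $\mathbf{Cstab}_m$.

For part 2, take the two interpretations equal. The hypothesis gives $[\![M]\!]\prec N$. With $T=\lambda z.C[z]$ we get $[\![TM]\!]\le[\![TN]\!]$, and symmetry gives equality. ∎

Define the pure types by $\tau_0=R$ and $\tau_{n+1}=\tau_n\to R$.

**Lemma 2.** If a model is not fully abstract at $\tau_n$, it is not fully abstract at any $A$ with $\operatorname{ord}A\ge n$.

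*Proof.* It suffices to find closed $e:\tau_n\to A$ and $p:A\to\tau_n$ with $p\circ e=_{\beta\eta}\mathrm{id}$, since $e$ then transports a counterexample. Write $A=A_1\to\dots\to A_m\to R$.

For $n=0$, take $e=\lambda x\vec y.x$ and $p=\lambda g.g\,\Omega\cdots\Omega$. For $n+1$, some $A_i$ has order at least $n$, with a pair $(e,p)$ by induction. Take $\lambda f\vec y.f(p\,y_i)$ and $\lambda gx.g\,\Omega\cdots(e\,x)\cdots\Omega$. ∎

## 3. The positive half of Theorem A

Every element of $\mathcal B_R$ is definable, so all three models are fully abstract at order at most 1.

Now work in the analytic model, and let $B=R^m\to R$ be the curried first-order type with $m\ge0$ arguments. Identify an $m$-tuple of measures with a measure on $E_m=\{1,\dots,m\}\times\mathbb R$. A kernel $K$ from $E_m^n$ to $\mathbb R$ defines an element of $[\![B]\!]$ by
$$[K](\mu)=\int K(\vec x)\,\mu^{\otimes n}(d\vec x).$$
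Since $\mu=\int\delta_x\,\mu(dx)$, property (C2) gives every $k\in\mathcal B_B$ a Taylor expansion
$$k=\sum_n[K_n],\qquad K_n(\vec x)=k_n(\delta_{x_1},\dots,\delta_{x_n}).\tag{1}$$

**Lemma 3.** Two analytic functions $g,h:\mathcal B_B\to[\![R]\!]$ that agree on definable elements are equal.

*Proof.* Each $[K]$ is a finite sum of maps
$$\vec\mu\mapsto\int L(\vec x)\,\mu_{i_1}(dx_1)\cdots\mu_{i_n}(dx_n).$$
If $\|L\|\le1$, such a map is defined by $n$ uses of $\mathsf{let}$ followed by $\ulcorner L\urcorner$.

So if $k'$ is a finite partial sum of (1), then $tk'$ is definable for all small $t\ge0$. For Borel $U$, the functions $g(tk')(U)$ and $h(tk')(U)$ are power series on $[0,1]$ that agree near $0$. They therefore agree at $t=1$. By ω-continuity, $g(k)=h(k)$. ∎

If $M\simeq N$ have order at most 2, their denotations agree on all tuples of definable arguments. Lemma 3 lets us replace these arguments by arbitrary ones, one at a time. Hence $[\![M]\!]=[\![N]\!]$.

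## 4. The stable models fail at order 2

### A random oracle

Let $\mathcal C=\{0,1\}^{\{1,2,\dots\}}$, with bitwise addition $\oplus$ modulo 2 and fair-coin measure $\gamma$. Write $[y]_n$ for the set of sequences with the same first $n$ bits as $y$.

A *key* is a function $r:\{0,1\}^*\to\{0,1\}$. Under the law $\mathbb P$, its values are independent fair bits. Define
$$o(r,x)_j=r(x_1\dots x_{j-1})\qquad(x\in\mathcal C,\ j\ge1).$$
The map $o$ is Borel, and continuous in $x$. Using fixed Borel isomorphisms, we treat keys and elements of $\mathcal C$ or $\mathcal C^2$ as real numbers.

### The terms

For $\theta\in[0,1]$, let $\gamma_\theta$ be the law of independent bits, each equal to $1$ with the probability $p\le\frac12$ whose binary entropy is $\theta$. Put
$$S=\big(\mathsf{let}\ x=\ulcorner\gamma_\theta\urcorner\ \mathsf{in}\ x\oplus o(r,x)\big),$$
$$M_2=\lambda f^{\tau_1}.\ \mathsf{let}\ \theta=\mathsf{sample}\ \mathsf{in}\ \mathsf{let}\ r=\ulcorner\mathbb P\urcorner\ \mathsf{in}\ \mathsf{let}\ z=f\,S\ \mathsf{in}\ (z=\theta).$$
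Let $N_2$ be the same term with $0$ in place of $(z=\theta)$. Write $\mu_{r,\theta}$ for the law of $S$.

**Proposition 4.** $M_2$ and $N_2$ have the same analytic denotation. Hence $M_2\simeq N_2$.

*Proof.* Let $x^1,\dots,x^n\in\mathcal C$ be distinct, and choose $l$ so that their prefixes of length $l$ are distinct. Under $\mathbb P$, the bits of the sequences $x^i\oplus o(r,x^i)$ after position $l$ are independent, fair, and independent of the earlier bits. The joint law of these $n$ sequences is therefore $\ll\gamma^{\otimes n}$.

For $\theta>0$, independent samples from $\gamma_\theta$ are almost surely distinct. Consequently
$$\lambda_{n,\theta}:=\int\mu_{r,\theta}^{\otimes n}\,\mathbb P(dr)\ll\gamma^{\otimes n}.$$
For analytic $f=\sum_n[K_n]$ we have
$$\int f(\mu_{r,\theta})\{\theta\}\,\mathbb P(dr)=\sum_n\int K_n(\vec y)\{\theta\}\,\lambda_{n,\theta}(d\vec y).$$
For $\theta>0$, this vanishes unless $\theta$ is an atom of one of the finite measures $\int K_n\,d\gamma^{\otimes n}$. There are only countably many such atoms. So the test $z=\theta$ succeeds with probability zero. ∎

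**Proposition 5.** $M_2$ and $N_2$ have different denotations in the stable models.

*Proof.* We use a version of Cutler's dimension distribution [Cu]. For a finite measure $\mu$ on $\mathcal C$, put
$$d_\mu(y)=\min\Big(1,\ \limsup_n-\tfrac1n\log_2\mu([y]_n)\Big),\qquad \mathrm{Dim}(\mu)=(d_\mu)_*\mu.$$
The function $d$ is jointly Borel in $(\mu,y)$, so $\mathrm{Dim}$ sends kernels to kernels. It also preserves mass.

Suppose $\mu\ll\nu$. By martingale convergence, $\mu([y]_n)/\nu([y]_n)$ has a limit in $(0,\infty)$ for $\mu$-almost every $y$. Hence $d_\mu=d_\nu$ holds $\mu$-almost everywhere.

On the measures $\ll\nu$, therefore, $\mathrm{Dim}$ is pushforward by the single map $d_\nu$. Taking for $\nu$ a sum or a supremum shows that $\mathrm{Dim}$ is linear and ω-continuous. By (C3), $\mathrm{Dim}\in\mathcal B_{\tau_1}$.

The map $x\mapsto y=x\oplus o(r,x)$ induces a bijection on prefixes of each length. So $\mu_{r,\theta}([y]_n)=\gamma_\theta([x]_n)$. The strong law of large numbers gives $\mathrm{Dim}(\mu_{r,\theta})=\delta_\theta$. Thus $[\![M_2]\!](\mathrm{Dim})=\delta_1$, while $[\![N_2]\!](\mathrm{Dim})=\delta_0$. ∎

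With Lemma 2 and §3, this proves Theorem A(1). It also shows that the two exponentials of [EG] give different equational theories on PPCF.

## 5. The analytic model fails at order 3

Cut each $x\in\mathcal C$ into consecutive blocks, the $j$-th of length $4j$. Let $b(x,x')\in\mathcal C$ have as its $j$-th bit the inner product modulo 2 of the $j$-th blocks of $x$ and $x'$.

Call $(x,x')$ a *claw* for the key $r$ if
$$o(r,0x)\oplus o(r,1x')=b(x,x'),$$
where $0x$ and $1x'$ are obtained by prefixing a bit. Let $\mathrm{claw}(r,z)\in\{0,1\}$ be the Borel indicator of this condition on $z=(x,x')$. Put
$$M_3=\lambda F^{\tau_2}.\ \mathsf{let}\ r=\ulcorner\mathbb P\urcorner\ \mathsf{in}\ \mathsf{let}\ z=F(\lambda x.\,o(r,x))\ \mathsf{in}\ \mathrm{claw}(r,z).$$
Let $N_3$ be the same term with $0$ in place of $\mathrm{claw}(r,z)$.

### Programs cannot find claws

**Lemma 6.** Let $r\sim\mathbb P$ and let $u$ be an independent random variable. Let each query $q_n\in\mathcal C$ be a Borel function of $(u,y_0,\dots,y_{n-1})$, where $y_n=o(r,q_n)$. Almost surely there is no claw $(x,x')$ such that both $0x$ and $1x'$ are queries.

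*Proof.* Fix $u$. Let $V_n$ be the set of finite prefixes of $q_0,\dots,q_{n-1}$. Given $y_0,\dots,y_{n-1}$, the bits $r(v)$ with $v\in V_n$ are determined, and the others are independent and fair. This follows by induction: given the past, $q_n$ is fixed, and $y_n$ reveals exactly the bits indexed by the fixed set $V_{n+1}\setminus V_n$.

If $q_n$ differs from all earlier queries, then $V_{n+1}\setminus V_n$ is infinite. The conditional law of $y_n$ is then atomless.

Suppose both halves of a claw are queried, and let $n$ be the later of their first occurrences. Then $q_n$ is new. The claw equation forces $y_n$ to take one of at most $n$ values determined by the past. For each $n$ this has probability zero. ∎

**Proposition 7.** $M_3\simeq N_3$.

*Proof.* By Lemma 1, it suffices to show that for every closed $F$, the program $F(\lambda x.o(r,x))$ with $r\sim\mathbb P$ returns a claw with probability zero.

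Let $O$ be a fresh unary primitive, interpreted as $o(r,\cdot)$. The term $t_0=F(\lambda x.O(x))$ has the same denotation as that program, and so the same distribution of results.

The terms over the primitives of $t_0$ form a standard Borel space: there are countably many shapes, each with finitely many real parameters. Reduction is deterministic except at $\mathsf{sample}$, and depends on $r$ only at a redex $O(x)$. Its steps can therefore be written
$$t_{n+1}=\mathrm{step}\big(t_n,u_n,o(r,q(t_n))\big).$$
Here the $u_n$ are independent uniform variables, and $\mathrm{step}$ and $q$ are Borel and do not depend on $r$. The query $q(t)$ is $x$ if the next redex of $t$ is $O(x)$, and a fixed dummy value otherwise. Numerals step to themselves.

Fix $n$. Run $n$ steps and, if $t_n$ is a numeral $(x,x')$, make the two further queries $0x$ and $1x'$. Lemma 6 shows that $t_n$ is a claw with probability zero. Take the union over $n$. ∎

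### The model finds claws

**Proposition 8.** There is a bilinear map $\nu$, from pairs of kernels from $\mathcal C$ to $\mathcal C$ to finite measures on $\mathcal C^2$, with the following properties.

1. $\|\nu(K,L)\|\le\frac32\|K\|\|L\|$, and $\|\nu(K,L)\|\ge\frac12$ for probability kernels.
2. $\nu$ sends jointly measurable families to kernels. In each variable it is ω-continuous and commutes with integrals.
3. If $K(x)=\delta_{f(x)}$ and $L(x')=\delta_{g(x')}$ with $f,g$ continuous, then $\nu(K,L)$ is carried by $\{(x,x'):f(x)\oplus g(x')=b(x,x')\}$.

*Proof.* Let $\nu_n(K,L)$ be the positive measure whose density with respect to $\gamma\otimes\gamma$ at $(x,x')$ is
$$2^n\,(K(x)\otimes L(x'))\{(y,y'):\ y\oplus y'\oplus b(x,x')\text{ begins with }n\text{ zeros}\}.$$

For a finite set $J$ of positive integers, put
$$\chi_J(y)=(-1)^{\sum_{j\in J}y_j},\qquad \hat K_J(x)=\int\chi_J(y)\,K(x)(dy).$$
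The sum $\sum_{J\subseteq\{1,\dots,n\}}\chi_J(y)$ is $2^n$ if $y$ begins with $n$ zeros, and $0$ otherwise. Hence
$$\nu_n(K,L)(U\times V)=\sum_{J\subseteq\{1,\dots,n\}}\int_U\!\int_V\hat K_J(x)\,\hat L_J(x')\,\chi_J(b(x,x'))\,\gamma(dx')\,\gamma(dx).\tag{2}$$

We bound these terms by Lindsey's inequality, as in the inner-product extractor of Chor and Goldreich [CG]. For $\varphi,\psi\in L^2(\gamma)$,
$$\Big|\iint\varphi(x)\psi(x')\chi_J(b(x,x'))\,d\gamma\,d\gamma\Big|\le\varepsilon_J\|\varphi\|_2\|\psi\|_2,\qquad\varepsilon_J=\prod_{j\in J}4^{-j}.\tag{3}$$
To see this, let $v,v'\in\{0,1\}^N$ be the restrictions of $x,x'$ to the blocks in $J$, where $N=\sum_{j\in J}4j$. Then $\chi_J(b(x,x'))=(-1)^{v\cdot v'}$. By taking conditional expectations, we may assume that $\varphi,\psi$ depend only on $v,v'$. The integral is then $2^{-N}\sum_{v'}\hat\varphi(v')\psi(v')$, where $\hat\varphi(v')$ is the Walsh coefficient of $\varphi$. Cauchy–Schwarz and Parseval bound it by $2^{-N/2}\|\varphi\|_2\|\psi\|_2$, which is (3).

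The bounds are summable:
$$\sum_J\varepsilon_J=\prod_{j\ge1}(1+4^{-j})\le e^{1/3}<\tfrac32.$$
So (2) converges as $n\to\infty$. Every clopen subset of $\mathcal C^2$ is a finite disjoint union of clopen rectangles, so the limit is a nonnegative finitely additive function on the clopen algebra. By compactness it is a premeasure. Let $\nu(K,L)$ be its unique Borel extension. Uniqueness makes $\nu$ bilinear.

*Part 1.* Write $\|K\|_2$ for the $L^2(\gamma)$ norm of $x\mapsto\|K(x)\|$. From (2) and (3),
$$\|\nu_n(K,L)\|,\ \|\nu(K,L)\|\ \le\ \tfrac32\|K\|_2\|L\|_2.\tag{4}$$
For probability kernels and $U=V=\mathcal C$, the term $J=\varnothing$ in (2) is $1$. The other terms have total absolute value less than $\frac12$.

*Part 2.* If $K_i\uparrow K$, then $\|K-K_i\|_2\to0$ by dominated convergence. So (4) gives ω-continuity, and the second variable is treated in the same way.

For clopen $D$, the quantity $\nu_n(K,L)(D)$ is measurable in parameters and commutes with integrals in each variable, by Fubini's theorem. Both properties pass to the limit, by (4) and dominated convergence. Dynkin's π–λ theorem extends them to all Borel $D$.

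*Part 3.* Let $D_m$ be the set where $f(x)\oplus g(x')$ and $b(x,x')$ differ within the first $m$ bits. It is clopen, and $\nu_n(K,L)(D_m)=0$ for $n\ge m$. Hence $\nu(K,L)(\bigcup_mD_m)=0$. ∎

For $k\in[\![\tau_1]\!]$ and $i\in\{0,1\}$, let $k^{(i)}$ be the kernel $x\mapsto k(\delta_{ix})$. Define
$$F^*(k)=\tfrac23\,\nu(k^{(0)},k^{(1)}).$$
By (C1) and Proposition 8, $F^*$ is the diagonal of an integrable bilinear map of norm at most $1$, which we may symmetrize. So $F^*\in\mathcal B_{\tau_2}$ in the analytic model.

For every key $r$, the measure $F^*([\![\lambda x.o(r,x)]\!])$ has mass at least $\frac13$ and is carried by the claws for $r$. Therefore
$$[\![M_3]\!](F^*)\{1\}\ge\tfrac13,\qquad[\![N_3]\!](F^*)\{1\}=0.$$
With Proposition 7, Lemma 2 and §3, this proves Theorem A(2). ∎

**Remark (other exponentials).** Consider any resource comonad on integrable cones, such as the free one [F]. Suppose that $R$ denotes the finite measures and that $\mathsf{let}$ is interpreted by a morphism $h:[\![R]\!]\to{!}[\![R]\!]$ sending each $\delta_r$ to its promotion. Then $F^*$ can be built from $\nu$, $h$, contraction and dereliction, and the last computation is unchanged. So changing the exponential does not restore full abstraction.

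## 6. A counterexample with addition and equality

Let $\tau=\tau_1\to\tau_1\to R$. Define
$$F_r=\lambda k_1k_2.\ \mathsf{let}\ u=\mathsf{sample}\ \mathsf{in}\ \mathsf{let}\ y=k_1u\ \mathsf{in}\ \mathsf{let}\ y'=k_2(u+r)\ \mathsf{in}\ 0,$$
$$G_r=\lambda x.(x=r),\qquad G=\lambda x.\ \mathsf{let}\ y=x\ \mathsf{in}\ 0.$$
With $H$ of type $\tau\to\tau_1\to R$, put
$$M_4=\lambda H.\ \mathsf{let}\ r=\mathsf{sample}\ \mathsf{in}\ H\,F_r\,G_r,\qquad N_4=\lambda H.\ \mathsf{let}\ r=\mathsf{sample}\ \mathsf{in}\ H\,F_r\,G.$$
The term $F_r$ splits the secret $r$ into two shares and gives one to each argument. We show that the models can recombine the shares and that contexts cannot.

**Proposition 9.** $[\![M_4]\!]\ne[\![N_4]\!]$ in all three models.

*Proof.* For Borel $U$, let $k_U(\mu)=\mu(U)\,\delta_0$. For $F\in[\![\tau]\!]$, the function
$$g(s,t)=\|F(sk_U)(tk_V)\|$$
is a power series on $[0,1]^2$ with nonnegative coefficients, by (C2) or (C3). Let $\beta_F(U,V)$ be its coefficient of $st$. Thus
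$$\beta_F(U,V)=\lim_{h\downarrow0}h^{-2}\big(g(h,h)-g(h,0)-g(0,h)+g(0,0)\big),\tag{5}$$
and these quotients lie between $0$ and $g(1,1)\le\|F\|$.

For disjoint $U_1,U_2$, consider the three-variable series $\|F(s_1k_{U_1}+s_2k_{U_2})(tk_V)\|$. Setting $s_1=s_2$ shows that $\beta_F$ is additive in $U$. Comparing the values at $(1,1,1)$ and $(1,0,1)$ gives
$$\beta_F(U_2,V)\le\|F\,k_{U_1\cup U_2}\,k_V\|-\|F\,k_{U_1}\,k_V\|.$$
Since $F$ is ω-continuous, $\beta_F$ is countably additive in $U$. The same holds in $V$. By (M3), $\beta_F$ extends to a measure on $\mathbb R^2$ with
$$\|\beta_F\|\le\|F\,k_{\mathbb R}\,k_{\mathbb R}\|\le\|F\|.$$

The map $F\mapsto\beta_F$ is linear. Applying the first inequality to $F-F_n$, where $F_n\uparrow F$, shows that it is ω-continuous. By (5), dominated convergence and the π–λ theorem, it preserves measurable paths and integrals. Therefore
$$H^*(F)(k)=\int k(\delta_{y-x})\,\beta_F(dx,dy)$$
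is regular and bilinear, commutes with integrals, and has norm at most $1$. It thus belongs to each model.

For $F=[\![F_r]\!]$, the measure $\beta_F$ is the law of $(u,u+r)$ with $u$ uniform. So $[\![M_4]\!](H^*)=\delta_1$ and $[\![N_4]\!](H^*)=\delta_0$. ∎

### A logical relation for secrecy

From now on we work in the analytic model. We use a Kripke logical relation in the style of [JT]. Viewing random reals as private names follows [SSSW].

A *world* is a pair of standard probability spaces $(S,\sigma)$ and $(W,\omega)$, holding secret and public data respectively. "Almost everywhere" refers to $\sigma\otimes\omega$. An *extension* $(S',W')\to(S,W)$ is a pair of Borel maps $S'\to S$ and $W'\to W$ under which preimages of null sets are null.

We define a relation $\approx$ between measurable families $S\times W\to\mathcal B_A$.

- At type $R$: $\mu\approx\mu'$ if there is a probability kernel $\kappa$ from $W$ to $\mathbb R$ such that $\mu(s,w)=\mu'(s,w)\ll\kappa(w)$ almost everywhere.
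- At type $A\to B$: $f\approx f'$ if, after pulling back along any extension, $a\approx a'$ implies $f(a)\approx f'(a')$.

The relation is preserved by pullback along extensions. It relates $0$ to $0$. It is closed under increasing suprema: at type $R$ take the kernel $\sum_{n\ge1}2^{-n}\kappa_n$, and at higher types use that suprema are pointwise. A ground family that depends only on $w$ is related to itself.

**Lemma 10.** If $\rho\approx\rho'$ componentwise, then $[\![T]\!]\rho\approx[\![T]\!]\rho'$ for every term $T$. This remains true after adding constants whose denotations are related to themselves in every world.

*Proof.* We use induction on $T$. Variables, application and abstraction follow from the definition and pullback. The case of $Y$ follows from closure under suprema. Numerals and $\mathsf{sample}$ do not depend on $s$. For a primitive $f$, use the kernel $f_*(\bigotimes_i\kappa_i)$. For $\mathsf{ifz}$, use the average of the kernels of the two branches.

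Consider $\mathsf{let}\ z=Q\ \mathsf{in}\ T$, and suppose $\mu:=[\![Q]\!]\rho=[\![Q]\!]\rho'\ll\kappa(w)$ almost everywhere. Extend $W$ to $W\times\mathbb R$, with measure $\omega(dw)\,\kappa(w)(dz)$. There $\delta_z\approx\delta_z$. By induction, there is a kernel $\kappa'$ with
$$[\![T]\!](\rho,\delta_z)=[\![T]\!](\rho',\delta_z)\ll\kappa'(w,z)$$
almost everywhere. For almost every $(s,w)$, this holds for $\kappa(w)$-almost every $z$, and hence for $\mu(s,w)$-almost every $z$. The two integrals against $\mu(s,w)$ are therefore equal, and are $\ll\int\kappa'(w,z)\,\kappa(w)(dz)$. ∎

**Lemma 11.** $[\![M_4]\!]\approx[\![N_4]\!]$ in every world.

*Proof.* Let $H\approx H'$ over $(S,W)$. Extend $S$ by an independent uniform coordinate $r$. In every further extension, $r$ is a function of the secret coordinate and has an atomless law.

First, $[\![G_r]\!]\approx[\![G]\!]$. Indeed, suppose $\mu=\mu'\ll\kappa(w)$ almost everywhere. Each $\kappa(w)$ has countably many atoms, so $\mu\{r\}=0$ almost everywhere. Both functions then return $\|\mu\|\delta_0$.

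Second, $[\![F_r]\!]\approx[\![F_r]\!]$. We have
$$[\![F_r]\!]\,k_1\,k_2=\Big(\int_0^1\|k_1(\delta_u)\|\,\|k_2(\delta_{u+r})\|\,du\Big)\delta_0.$$
Suppose $k_i\approx k_i'$, and extend the public space by an independent Gaussian coordinate $z$. For almost every $(s,w)$, we obtain $k_i(\delta_z)=k_i'(\delta_z)$ for Lebesgue-almost every $z$. Translation by $r$ preserves null sets. So the two results are equal, and both are $\ll\delta_0$.

It follows that $H[\![F_r]\!][\![G_r]\!]=H'[\![F_r]\!][\![G]\!]\ll\kappa(w)$ for some $\kappa$ and almost every $(s,r,w)$. Integrate over $r$. ∎

**Proof of Theorem B.** For a context $C$, apply Lemma 10 to $\lambda z.C[z]$ in the one-point world. With Lemma 11 this gives $[\![C[M_4]]\!]=[\![C[N_4]]\!]$. So $M_4\simeq N_4$ by Lemma 1, and Proposition 9 completes the proof. ∎

## 7. Second-order constants do not help

By the same argument, Theorem C follows once every element of order at most 2 is related to itself. Section 5 shows that such elements need not behave like sequential programs, so we argue from boundedness instead.

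Let $\mathcal K(X)$ be the cone of kernels from $X$ to $\mathbb R$. A *process* is a bounded multilinear map $\Phi$ from $\mathcal K(X_1)\times\dots\times\mathcal K(X_d)$, with $d\ge1$, to the finite measures on some space, which is ω-continuous in each variable. Its *$i$-th marginal at $\vec K$* is the finite measure on $X_i$ given by
$$U\mapsto\|\Phi(K_1,\dots,1_UK_i,\dots,K_d)\|.$$
A *$\Phi$-measure* on $X_i$ is a finite measure that is a countable sum of $i$-th marginals.

**Lemma 12.** There are $\Phi$-measures $\alpha_1,\dots,\alpha_d$ such that $\Phi(\vec K)=0$ whenever, for every $i$, $K_i$ vanishes $\alpha_i$-almost everywhere.

*Proof.* We choose tuples $\vec K^1,\vec K^2,\dots$ recursively, and write $m_i^j$ for the marginals at $\vec K^j$. Let $c_j$ be the supremum of $\|\Phi(\vec K)\|$ over tuples of kernels of norm at most $1$ such that each $K_i$ vanishes $m_i^l$-almost everywhere for all $l<j$. Choose such a tuple $\vec K^j$ with $\|\Phi(\vec K^j)\|\ge c_j/2$.

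Put
$$U_i^j=\{K_i^j\ne0\}\setminus\bigcup_{l>j}\{K_i^l\ne0\}.$$
For fixed $i$ these sets are pairwise disjoint, and $U_i^j$ carries $m_i^j$. So restricting each $K_i^j$ to $U_i^j$ does not change $\Phi(\vec K^j)$.

The kernels $L_i=\sum_j1_{U_i^j}K_i^j$ have norm at most $1$. By multilinearity and positivity,
$$\sum_j\|\Phi(\vec K^j)\|\le\|\Phi(\vec L)\|<\infty.$$
Hence $c_j\to0$, and $\alpha_i=\sum_jm_i^j$ is finite. If each $K_i$ has norm at most $1$ and vanishes $\alpha_i$-almost everywhere, then $\|\Phi(\vec K)\|\le c_j$ for all $j$. The general case follows by scaling. ∎

**Lemma 13.** Let $K_i(s),K_i'(s)\in\mathcal K(X_i)$ be indexed by a probability space $(S,\sigma)$. Suppose that, for each $i$ and each $\Phi$-measure $\alpha$ on $X_i$, some probability kernel $\kappa$ satisfies
$$K_i(s)(x)=K_i'(s)(x)\ll\kappa(x)\quad\text{for }(\sigma\otimes\alpha)\text{-almost every }(s,x).\tag{6}$$
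Then there are probability kernels $\kappa_i$ such that $\Phi(\vec K(s))=\Phi(\vec K'(s))\ll\Phi(\vec\kappa)$ for almost every $s$.

*Proof.* We construct measures $\alpha_i^n$ and kernels $\kappa_i^n$ for $n\ge1$. At stage $n$, consider the finitely many processes obtained from $\Phi$ by fixing a proper, possibly empty, subset of its arguments to kernels $\kappa_i^l$ with $l<n$. Apply Lemma 12 to each. Let $\alpha_i^n$ be the sum of the resulting measures on $X_i$, which is a $\Phi$-measure. Let $\kappa_i^n$ be given by (6) for $\alpha_i^n$, with exceptional Borel null set $Z_i^n$.

Put $\kappa_i=\sum_n2^{-n}\kappa_i^n$ and $Z_i=\bigcap_nZ_i^n$. For almost every $s$, the section of $Z_i$ at $s$ is $\alpha_i^n$-null for all $i$ and $n$. Fix such an $s$. Splitting $X_i$ along this section gives
$$K_i(s)=P_i+Q_i,\qquad K_i'(s)=P_i+Q_i',$$
where $P_i(x)\ll\kappa_i(x)$ for every $x$, and $Q_i,Q_i'$ vanish $\alpha_i^n$-almost everywhere for all $n$.

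By (M2), $P_i$ is an increasing supremum of kernels bounded by multiples of $\kappa_i$. So any value of $\Phi$ with $P_i$ in position $i$ is absolutely continuous with respect to the value with $\kappa_i$ in that position.

Expand $\Phi(\vec K(s))$ by multilinearity, and take a term containing at least one $Q_i$. Replace its arguments $P_i$ by $\kappa_i$, and expand these as countable sums. Each resulting term is a multiple of one of the processes considered at some stage $n$, applied to kernels $Q_i$. It vanishes by the choice of the $\alpha_i^n$. So the original term vanishes too.

The same applies to $\vec K'(s)$. Both values therefore equal $\Phi(\vec P)$, which is $\ll\Phi(\vec\kappa)$. ∎

**Proposition 14.** If $\operatorname{ord}A\le2$, every $F\in\mathcal B_A$ is related to itself in every world.

*Proof.* Write $A=B_1\to\dots\to B_p\to R$, with $B_j=R^{m_j}\to R$. Let $k_j\approx k_j'$ over a world $(S,W)$. We must show that $F\vec k\approx F\vec k'$.

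*Step 1: the Taylor kernels of the arguments.* Fix $j$, and drop it from the notation. For $\vec x\in E_m^n$ and $t_l\ge0$ with $\sum_lt_l\le1$, put $\mu_{\vec t}=\sum_lt_l\delta_{x_l}$.

By (1), $n!\,K_n(\vec x)$ is the coefficient of $t_1\cdots t_n$ in $k(\mu_{\vec t})$. It is a limit of finite differences, so it is measurable in $(s,w,\vec x)$ and is determined by the values at rational $\vec t$. It is also $\ll k(\mu_{\vec t})$ when all $t_l>0$.

Let $\alpha$ be a probability measure on $W\times E_m^n$ whose $W$-marginal is $\ll\omega$. It defines an extension of the public space, in which the components of $\mu_{\vec t}$ are related to themselves. Apply $k\approx k'$ for all rational $\vec t$. This gives a kernel $\kappa$ with
$$K_n(s,w,\vec x)=K_n'(s,w,\vec x)\ll\kappa(w,\vec x)\quad(\sigma\otimes\alpha)\text{-almost everywhere}.\tag{7}$$

*Step 2: expanding $F$.* Uncurry $F$, expand it by (C2), and expand each argument by (1). Then $F\vec k$ is a constant measure plus a countable sum of terms
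$$\Psi(K_{j_1,n_1},\dots,K_{j_d,n_d}).$$
Each $\Psi$ is a process that sends measurable families to kernels. The relation at type $R$ is closed under countable sums that stay in the unit ball, so it suffices to treat one term.

For kernels $L_i$ on $X_i=W\times E_{m_{j_i}}^{n_i}$, define a process with values in the measures on $W\times\mathbb R$ by
$$\Phi(\vec L)(dw,dz)=\omega(dw)\,\Psi\big(L_1(w,\cdot),\dots,L_d(w,\cdot)\big)(dz).$$
Every $\Phi$-measure has $W$-marginal $\ll\omega$. After normalization, (7) therefore gives the hypothesis of Lemma 13. We obtain
$$\Phi(\vec K(s))=\Phi(\vec K'(s))\ll\Phi(\vec\kappa)$$
for almost every $s$.

Fix such an $s$. Take a Radon–Nikodym density and test on a countable generating algebra of $\mathbb R$. This gives, for almost every $w$,
$$\Psi(\vec K(s,w))=\Psi(\vec K'(s,w))\ll\Psi(\vec\kappa(w,\cdot)).$$
By (M2) this condition is Borel in $(s,w)$, so it holds almost everywhere. The kernel on the right depends only on $w$. Adding $\delta_0$ to it and normalizing gives the required probability kernel. ∎

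Lemmas 10 and 11, with Proposition 14, prove Theorem C. ∎

## 8. Open questions

Our counterexample at order 3 uses a random oracle as a primitive. We do not know whether one exists at order 3 in the analytic model when the compared terms use only semialgebraic primitives and contexts use all Borel ones. We also do not know whether finitely many constants of order at least 3 can make the analytic model fully abstract.
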